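\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Critical gaps of infinitely long Ising cylinders with four-spin coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two Ising layers joined by a ferromagnetic four-spin coupling (Baxter's model) on an infinitely long cylinder of even circumference $N$. The leading antiperiodic level crosses a periodic level exactly at the bulk critical point, and we obtain the resulting gaps of internal energy and specific heat for every $N$. For every positive four-spin coupling we prove that the energy gap is asymptotic to an explicit constant times $N^{1/\nu-2}$, and that the ratio of the two gaps has an explicit $\ln N$ term. The known inverse-width law is the free-fermion case.
\end{abstract}

\maketitle

\section{Introduction}

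An infinitely long cylinder has a single finite length, which makes it a natural geometry for finite-size effects. Liaw, Huang, Lin and Luo \cite{liaw} studied Ising cylinders with periodically and antiperiodically joined circumference (PJC and AJC). Their expression for AJC has a kink at the bulk critical point for every width $L$. They computed the jumps of the internal energy and specific heat, called critical gaps, and found both proportional to $1/L$.

The interpretation of this kink needs a correction. The AJC free energy is analytic by the Perron--Frobenius theorem, and Kastening \cite{kastening} pointed out that this expression omits an interface term below $T_c$. The expression actually selects the larger of two eigenvalues, the leading one for AJC and the leading spin-odd one for PJC. These differ in the sign of the zero-mode energy \cite{kaufman}. The gaps therefore describe a level crossing, of the kind used by Jacobsen \cite{jacobsen} to locate critical points. Complete scaling functions are now available for the Ising model \cite{kastening,hobrecht}, but they rely on free fermions.

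Less is known for Baxter's model \cite{baxter,kw}, whose exponent $\nu$ varies with the four-spin coupling. Its interface tension and correlation length were calculated at infinite width \cite{baxter73,jkm}, and anomalous exponents were established by renormalization for weak coupling \cite{mastropietro}. Sine-Gordon field theory relates the lattice perturbation to the mass \cite{jkm,zam,lz}. Combined with conformal perturbation theory, this suggests the leading amplitude found below, but does not prove it.

Here we determine both gaps in Baxter's model, with no restriction to weak coupling. Theorem~1 gives them exactly at every even circumference. Theorem~2 gives their asymptotic forms, including the constants. The specific-heat gap acquires a logarithm that is absent for free fermions. We are not aware of an earlier derivation of the finite-width formula, or of a proof of either asymptotic law. Two tools are borrowed: Baxter's pair-propagation vectors \cite{baxter}, and the relation between Bethe equations and anharmonic oscillators \cite{dt,blz,ddt}.

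Section II identifies the crossing levels, and Sec.~III computes their slopes. Section IV contains the estimates for large circumference. The gaps are measured in Sec.~V, and Sec.~VI is a summary.

\section{Free energy}

Place Ising spins on a square lattice with $N=2L$ sites around the circumference. A face with corner spins $\sigma_1,\dots,\sigma_4$, in cyclic order, has weight
\[
\exp(K_1\sigma_1\sigma_3+K_2\sigma_2\sigma_4+K_4\sigma_1\sigma_2\sigma_3\sigma_4),\qquad K_i=J_i/k_BT,
\]
with $K_1,K_2>0$ and $K_4\ge0$. For $K_4=0$ the two sublattices decouple. Each is then the triangular cylinder of Ref.~\cite{liaw} with the coupling along the circumference set to zero.

Take the products of neighboring spins in a row as variables. On states even under reversal of all spins, the transfer matrix is $\mathsf T=\mathrm{tr}_0\,\mathsf R_{01}\cdots\mathsf R_{0N}$ \cite{kw,baxter}, where
\begin{gather*}
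2\mathsf R(\omega_1,\omega_2,\omega_3,\omega_4)=(\omega_1+\omega_2)+(\omega_3+\omega_4)\sigma^x\sigma^x+(\omega_3-\omega_4)\sigma^y\sigma^y+(\omega_1-\omega_2)\sigma^z\sigma^z,\\
\omega_{1,2}=e^{\pm(K_1+K_2)+K_4},\qquad \omega_{3,4}=e^{\pm(K_1-K_2)-K_4}.
\end{gather*}
It commutes with $\mathsf S=\prod\sigma^z$, which is $+1$ for PJC and $-1$ for AJC. It also commutes with $\mathsf F=\prod\sigma^x$, which reverses one sublattice. Let $\Lambda_A$ be the largest eigenvalue for AJC. It is simple and analytic in the weights, and it has $\mathsf F=+1$. Let $\Lambda_*$ be the spectral radius of $\mathsf T$ on the space $\mathsf{FS}=-1$, and put
\begin{equation}
f=-N^{-1}\ln\Lambda_* .
\end{equation}
For $K_4=0$ this selects between the two levels described in the Introduction.

The rotation $(\sigma^x,\sigma^y,\sigma^z)\to(\sigma^y,\sigma^z,\sigma^x)$, a standard symmetry \cite{baxter}, turns the local matrix into $\mathsf R(a,b,c,d)$ with
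\begin{equation}\label{abcd}
\begin{aligned}
2a&=\omega_1+\omega_2+\omega_3-\omega_4,& 2b&=\omega_1+\omega_2-\omega_3+\omega_4,\\
2c&=\omega_1-\omega_2+\omega_3+\omega_4,& 2d&=\omega_1-\omega_2-\omega_3-\omega_4 .
\end{aligned}
\end{equation}
Here $a,b,c>0$, while $d$ changes sign once, at the bulk critical point
\[
e^{2K_4}\sinh(K_1+K_2)=\cosh(K_1-K_2).
\]
Let $V_m$ be spanned by the states with $m$ minus signs in the rotated basis. In this basis $\mathsf S$ reverses all signs and $\mathsf{FS}=(-1)^{L+m}$.

\begin{lemma}
The eigenvalue $\Lambda_*$ is even in $d$ and analytic for $d\ne0$. It equals $\Lambda_A$ for $d\le0$. For $d>0$ it exceeds $\Lambda_A$ and belongs to PJC. At $d=0$ it is the largest eigenvalue on $V_{L-1}$.
\end{lemma}

\begin{proof}
For $d>0$ the rotated matrix has positive entries on the sum of the $V_m$ with $L+m$ odd. Its leading eigenvector is thus simple and has $\mathsf S=+1$. Conjugation by $i^m$ changes the sign of $d$ and, on this space, that of $\mathsf S$. This proves all but the last statement.

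At $d=0$ the original matrix commutes with $\sum\sigma^y$. The simple eigenvector $\Psi$ of $\Lambda_A$ therefore satisfies $(\sum\sigma^y)^2\Psi=4s^2\Psi$, where $s=|L-m|$ is odd. Its overlap with $(\cos\varphi,\sin\varphi)^{\otimes N}$ is a real combination of $\cos2s\varphi$ and $\sin2s\varphi$. Since $\Psi$ is positive in the original basis, this overlap is positive for $0<\varphi<\pi/2$. Hence $s=1$, so $\Lambda_*$ is an eigenvalue on $V_{L-1}$ and necessarily the largest.
\end{proof}

Thus $f$ is the free energy of an eight-vertex cylinder with nonnegative weights $(a,b,c,|d|)$ and rows of fixed parity. That system can have a first-order transition at finite width, because its transfer matrix becomes reducible at $d=0$.

At the critical point $a,b,c$ are the sides of a triangle. Nearby we may therefore write, up to a common analytic factor that does not affect the gaps,
\begin{equation}\label{par}
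a=\sin(\mu/2+v),\quad b=\sin(\mu/2-v),\quad c=\sin\mu,\quad d=4p\,abc,
\end{equation}
with $|v|<\mu/2$. Equation (\ref{abcd}) gives
\begin{equation}\label{inv}
\frac{a^2+b^2-c^2-d^2}{2(ab-cd)}=\tanh2K_4,\qquad
4p\sin^2\mu=\frac{e^{4K_4}\sinh^2(K_1+K_2)-\cosh^2(K_1-K_2)}{e^{4K_4}\cosh^2(K_1+K_2)-\sinh^2(K_1-K_2)} .
\end{equation}
At the critical point $p=0$, and
\begin{equation}\label{crit}
\tan\frac\mu2=e^{2K_4},\qquad \tan v=\frac{\sinh(K_1-K_2)}{\cosh(K_1+K_2)} .
\end{equation}
We put $\zeta=\pi-\mu\in(0,\pi/2]$ and $\nu=\pi/2\mu$, which is Baxter's correlation-length exponent.

\section{Derivatives of free energy}

We now work in the rotated basis and replace $v$ in Eq.~(\ref{par}) by a complex variable $u$. Write $\mathsf T(u)=\mathsf T_0(u)+p\,\mathsf T_1(u)+O(p^2)$. The six-vertex matrices $\mathsf T_0(u)$ commute and conserve $m$, whereas $\mathsf T_1$ changes $m$ by $\pm2$.

Let $\psi$ and $\psi^r$ be the positive left and right eigenvectors of $\mathsf T_0(v)$ on $V_{L-1}$, normalized by $\psi\psi^r=1$. They are eigenvectors of every $\mathsf T_0(u)$, with eigenvalue $\Lambda(u)$. Let $\bar\psi$ be the reversal of $\psi$, on $V_{L+1}$, and define
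\[
t(u)=\bar\psi\,\mathsf T_1(u)\,\psi^r,\qquad g(u)=t(u)/\Lambda(u).
\]
The entries of $\mathsf T_1(v)$ are nonnegative, so $g(v)>0$. By Lemma 1 the left eigenvector of $\Lambda_A$ at $p=0$ is $\psi-\bar\psi$. First-order perturbation theory then gives
\begin{equation}\label{split}
\ln\Lambda_A(-p)-\ln\Lambda_A(p)=2p\,g(v)+O(p^3).
\end{equation}

We use the following form of the Bethe ansatz \cite{yy,lieb,dkkmt}. Set $M=L-1$ and
\[
\theta_\alpha(\lambda)=2\arctan(\cot\alpha\tanh\lambda),\qquad
Z(\lambda)=N\theta_{\mu/2}(\lambda)+\sum_{k=1}^M\theta_\zeta(\lambda-\lambda_k).
\]
The equations
\begin{equation}\label{bae}
Z(\lambda_j)=\pi(2j-M-1),\qquad 1\le j\le M,
\end{equation}
have a unique real solution. It satisfies $\lambda_1<\dots<\lambda_M$ and $\lambda_{M+1-j}=-\lambda_j$. With $Q(u)=\prod_j\sin(u-i\lambda_j)$, the Perron--Frobenius eigenvalue obeys
\begin{equation}\label{tq}
\Lambda(u)Q(u)=a^NQ(u+\zeta)+b^NQ(u-\zeta).
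\end{equation}
The Jacobian of Eq.~(\ref{bae}) is the symmetric positive definite matrix
\begin{equation}\label{G}
(Gy)_j=N\theta'_{\mu/2}(\lambda_j)\,y_j+\sum_k\theta'_\zeta(\lambda_j-\lambda_k)(y_j-y_k),
\end{equation}
so the roots are analytic in $\mu$. We also need the ratio
\[
A(u)=\frac{a^NQ(u+\zeta)}{b^NQ(u-\zeta)},\qquad A(i\lambda)=(-1)^Me^{iZ(\lambda)} .
\]

The next lemma is Baxter's pair-propagation relation, taken to first order in $p$.

\begin{lemma}
Let $\phi(x)=(1+px^2,\;x+px^{-1})^T$, $z=ie^{iu}$ and $s_j=(-1)^j$. For any $\xi\neq0$, the vector $\Omega(u)=\bigotimes_j\phi(\xi z^{s_j})$ satisfies
\begin{equation}\label{pp}
\mathsf T(u)\Omega(u)=a^N\Omega(u+\zeta)+b^N\Omega(u-\zeta)+O(p^2).
\end{equation}
\end{lemma}

\begin{proof}
We calculate modulo $p^2$. Put $q=e^{i\zeta}$. For $s=\pm1$ let $x=-ye^{is(\mu/2+u)}$, $x'=xq^s$ and $y'=yq^{-s}$. The addition formulas give
\[
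bx+cy=ax',\quad by+cx=ay',\quad xy=x'y',\quad x^2+y^2+4bc\,xy=x'^2+y'^2 .
\]
Comparing the four components, we find from these that
\[
\mathsf R(a,b,c,d)\,\phi(y)\otimes\phi(x)=a\,\phi(y')\otimes\phi(xq^s).
\]
Apply this identity with $(u,s,x,y)$ replaced by $(-u,-s,-x,y')$, and use $\sigma^z\phi(x)=\phi(-x)$. The result is
\[
\mathsf R(b,a,-c,-d)\,\phi(y')\otimes\phi(x)=b\,\phi(y)\otimes\phi(xq^{-s}).
\]
As a $2\times2$ matrix in the first factor, $\mathsf R(b,a,-c,-d)$ is the adjugate of $\mathsf R(a,b,c,d)$. Hence the matrix $\mathsf R(\,\cdot\otimes\phi(x))$ is triangular in bases of determinant one beginning with $\phi(y)$ and $\phi(y')$. Its diagonal entries are $a\phi(xq^s)$ and $b\phi(xq^{-s})$.

At site $j$ choose $s=s_j$ and $y=-\xi q^{s_j/2}$. Then $x=\xi z^{s_j}$, and the bases at adjacent sites match. The trace gives Eq.~(\ref{pp}).
\end{proof}

\begin{theorem}
For $K_4\ge0$ and every even $N$,
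\begin{equation}\label{exact}
g(u)=\frac{A(u)\,g_+(u)+g_-(u)}{1+A(u)},
\end{equation}
with removable singularities filled in by continuity. Here
\begin{gather}
g_\pm(u)=2\cos2u-2\cos2(u\pm\zeta)-4\sin2\zeta\sum_j\sinh(2\lambda_j)\,y^\pm_j,\label{gpm}\\
y^\pm=G^{-1}s^\pm,\qquad s_j^\pm=s^\pm(\lambda_j),\qquad s^\pm(\lambda)=\frac{\pm i\sin\zeta}{\sin(u-i\lambda)\sin(u\pm\zeta-i\lambda)} .\nonumber
\end{gather}
\end{theorem}

\begin{proof}
Eight-vertex transfer matrices commute when they share the values of $cd/ab$ and $(a^2+b^2-c^2-d^2)/ab$ \cite{baxter}. Hence $[\mathsf T(u),\mathsf T(v)]=O(p^2)$. The term of order $p$ gives, on $V_M$,
\[
\bar\psi\mathsf T_1(u)[\Lambda(v)-\mathsf T_0(v)]=\bar\psi\mathsf T_1(v)[\Lambda(u)-\mathsf T_0(u)].
\]
Inverting $\Lambda(v)-\mathsf T_0(v)$ on the complement of $\psi^r$, we obtain a row vector $\chi$, independent of $u$, such that
\begin{equation}\label{chi}
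\bar\psi\mathsf T_1(u)=t(u)\psi+\chi[\Lambda(u)-\mathsf T_0(u)]\quad\text{on }V_M .
\end{equation}

Let $\Omega_0$ be the coefficient of $p^0\xi^M$ in $\Omega$, which lies in $V_M$. Let $\Omega_1$ be the $V_{M+2}$ component of the coefficient of $p\,\xi^M$. Their components on a set $S$ of minus signs are
\[
\Omega_0(S)=z^{\sum_{k\in S}s_k},\qquad \Omega_1(S)=\sum_{j\in S}z^{\sum_{k\in S}s_k-2s_j}.
\]
Put $Q_0=\psi\Omega_0$ and $Q_1=\bar\psi\Omega_1+\chi\Omega_0$. Equations (\ref{pp}) and (\ref{chi}) show that $Q_0$ solves Eq.~(\ref{tq}) and that
\begin{equation}\label{lin}
\Lambda Q_1+tQ_0=a^NQ_1(u+\zeta)+b^NQ_1(u-\zeta).
\end{equation}

First we show that $Q_0$ is proportional to $Q$. The function $W=Q_0(u+\zeta)Q(u)-Q_0(u)Q(u+\zeta)$ obeys $a^NW(u)=b^NW(u-\zeta)$. It is therefore divisible by $b^N$, and it vanishes because its degree is at most $2M<N$. So $Q_0/Q$ is a rational function of $z^2$, bounded at $0$ and $\infty$ and invariant under rotation by $2\zeta$. Its poles could only lie on the negative axis, so it has none and is constant.

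The coefficients of $z^{M}$ and $z^{-M}$ in $Q_0$ are the sums of $\psi(S)$ over sets of even sites and over sets of odd sites. By translation invariance they have a common positive value. The coefficient of $z^{M+2}$ in $Q_1$ comes from the sets made of all even sites and one odd site. After reversal it has that same value, and so does the coefficient of $z^{-M-2}$. Thus $Q_1-(z^2+z^{-2})Q_0$ has degree at most $M$. Since $z^2+z^{-2}=-2\cos2u$, partial fractions give
\[
Q_1/Q_0=\text{const}+h(u),\qquad h(u)=-2\cos2u-i\sum_jw_j\cot(u-i\lambda_j),
\]
for some numbers $w_j$.

Modulo $p^2$, the function $Q_0+pQ_1$ is proportional to $(1-2p\cos2u)\prod_j\sin(u-i\lambda_j-ipw_j)$. It solves Eq.~(\ref{tq}) with eigenvalue $\Lambda+pt$, so the right side vanishes at $u=i(\lambda_j+pw_j)$. The factor $1-2p\cos2u$ multiplies $A(i\lambda)$ by $1+4ip\sin2\zeta\sinh2\lambda$. Consequently
\[
(Gw)_j=-4\sin2\zeta\sinh2\lambda_j .
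\]
Dividing Eq.~(\ref{lin}) by $\Lambda Q_0$ gives Eq.~(\ref{exact}) with $g_\pm=h(u\pm\zeta)-h(u)$. The symmetry of $G$ turns this into Eq.~(\ref{gpm}).
\end{proof}

\section{Large circumference}

From now on $K_4>0$ is fixed, so that $0<\zeta<\pi/2$ and $1/2<\nu<1$. The letters $C$ and $\kappa$ denote positive constants independent of $N$, and $\asymp$ means equality up to such constants. Both $\theta'_{\mu/2}(\lambda)$ and $\theta'_\zeta(\lambda)$ are $\asymp e^{-2|\lambda|}$. Define
\[
\rho(\lambda)=\frac1{2\mu\cosh2\nu\lambda},\qquad n_j=N\rho(\lambda_j),\qquad
F(\lambda)=\frac12\sum_j\mathrm{sgn}(\lambda-\lambda_j)-N\int_0^\lambda\rho .
\]

\begin{lemma}
We have $|F|\le\pi/4\zeta$.
\end{lemma}

\begin{proof}
The Fourier transform of $\theta'_\alpha$ is $2\pi\sinh[(\pi/2-\alpha)k]/\sinh(\pi k/2)$. It follows that
\begin{equation}\label{rho}
2\pi\rho=\theta'_{\mu/2}+\theta'_\zeta*\rho,\qquad Z(\lambda)=2\pi N\int_0^\lambda\rho+(\theta'_\zeta*F)(\lambda).
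\end{equation}
The function $Z$ increases between the limits $\pm(\pi M+2\zeta)$. By Eq.~(\ref{bae}), $|Z-\pi\sum_j\mathrm{sgn}(\lambda-\lambda_j)|\le\pi$. Hence $2\pi\|F\|_\infty\le\pi+2(\pi-2\zeta)\|F\|_\infty$.
\end{proof}

The sum in Eq.~(\ref{gpm}) is dominated by the extreme roots. Their description by an oscillator is known in the physics literature \cite{blz,gkl}, and we prove the case that we need. The comparison step is in the spirit of Avila's work \cite{avila}; see also Ref.~\cite{cm}.

\begin{lemma}
Let $e_k=N^{1/\nu}e^{-2\lambda_{M+1-k}}$ and $\beta=\zeta/\pi$. Then $e_k\ge\kappa k^{1/\nu}$, and
\begin{equation}\label{edge}
N^{-1/\nu}\sum_je^{2\lambda_j}\longrightarrow I^{-1/\nu}\,\frac{\beta^{2-2\beta}\,\Gamma(\beta)\Gamma(2\beta)\Gamma(\frac12-\beta)}{4\sqrt\pi},\qquad I=\frac{\sqrt\pi\,\Gamma(\nu+\frac12)}{2\,\Gamma(\nu+1)} .
\end{equation}
\end{lemma}

\begin{proof}
Lemma 3 gives $N\arctan(e_k^\nu/N)=\pi k+O(1)$. Thus $e_k^\nu\ge\pi k-C$, and the sums $\sum_k1/e_k$ have uniformly small tails. Along a subsequence each $e_k$ has a finite limit $\hat e_k$, with $\hat e_k^\nu=\pi k+O(1)$.

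Put $\vartheta(r)=2\arg(1-re^{-2i\zeta})$. This function is strictly increasing and is at most $Cr$. It satisfies $\vartheta(e^{-2\lambda})=\pi-2\zeta-\theta_\zeta(\lambda)$, so $\vartheta(r)+\vartheta(1/r)=2(\pi-2\zeta)$. Subtracting Eq.~(\ref{bae}) from $Z(\infty)$ gives, for fixed $k$,
\begin{equation}\label{edgeeq}
\sum_l\vartheta(e_k/e_l)=(2k-1)\pi+2\zeta+O(N^{1-1/\nu}).
\end{equation}
Suppose that exactly $m$ of the $\hat e_k$ vanish. Summing over $k\le m$ and passing to the limit gives $m^2(\pi-2\zeta)=\pi m^2+2\zeta m$, so $m=0$. This proves the lower bound on $e_k$. It also shows that the $\hat e_k$ solve Eq.~(\ref{edgeeq}) without the error term.

Two positive solutions $\hat e_k,\check e_k$ of the limiting equations with $\hat e_k^\nu\sim\check e_k^\nu\sim\pi k$ must coincide. Otherwise, after possibly exchanging them, $\hat e_k/\check e_k$ has a maximum greater than one at some $k$. Then $\hat e_k/\hat e_l\ge\check e_k/\check e_l$ for all $l$, strictly for large $l$. This contradicts the $k$th equation.

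To identify the solution, let $E_1<E_2<\cdots$ be the eigenvalues of
\[
-\frac{d^2}{dx^2}+x^{2\alpha}+\frac3{4x^2},\qquad x>0,\qquad \alpha=\frac1\beta-1>1,
\]
with eigenfunctions behaving as $x^{3/2}$ at zero. Weyl's law gives $IE_k^\nu\sim\pi k$. Set $D(E)=\prod_k(1-E/E_k)$. We use the following published result (Ref.~\cite{ddt}, Sec.~2 and Appendix B, with angular momentum $1/2$): for $\alpha>1$,
\[
e^{-i\zeta}D(e^{-2i\zeta}E)+e^{i\zeta}D(e^{2i\zeta}E)=B(E)D(E),
\]
where $B$ is entire and has no zero on the positive real axis.

For $E>0$ the left side equals $2|D(e^{2i\zeta}E)|\cos(\zeta-\Phi/2)$, where $\Phi(E)=\sum_l\vartheta(E/E_l)$ increases from zero. Therefore $\Phi(E_k)=(2k-1)\pi+2\zeta$. By uniqueness $\hat e_k=I^{1/\nu}E_k$, whatever the subsequence.

Finally, $\sum_k1/E_k$ is the trace of the Green function at $E=0$. The two solutions there are $\sqrt x\,I_\beta(\beta x^{1/\beta})$ and $\sqrt x\,K_\beta(\beta x^{1/\beta})$, with Wronskian $1/\beta$ in absolute value. Hence
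\[
\sum_k\frac1{E_k}=\beta^{2-2\beta}\int_0^\infty r^{2\beta-1}I_\beta(r)K_\beta(r)\,dr=\frac{\beta^{2-2\beta}\,\Gamma(\beta)\Gamma(2\beta)\Gamma(\frac12-\beta)}{4\sqrt\pi},
\]
by the Weber--Schafheitlin integral.
\end{proof}

In particular $n_j\ge\kappa$ and $|\lambda_j|\le C\ln N$. Moreover $Z'(\lambda_j)\asymp n_j$, because $Z'=2\pi N\rho+O(1)$ and $Z'(\lambda_j)\ge\theta'_\zeta(0)$. We write $\ell=\sqrt{\ln N}$.

\begin{lemma}
Let $Gy=r$.
\begin{itemize}
\item[(a)] If $|r_j|\le e^{-2|\lambda_j|}$ for all $j$, then $\|y\|_\infty\le C/N$.
\item[(b)] If $|r_j|\le1$ for all $j$, then $\|y\|_\infty\le C\ell$.
\item[(c)] If $|r_j|\le n_j$ for all $j$, then $\|y\|_\infty\le C\ell^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $G=\mathrm{diag}(Z'(\lambda_j))(1-P)$, where $P_{jk}=\theta'_\zeta(\lambda_j-\lambda_k)/Z'(\lambda_j)$. The entries of $P$ are positive and its row sums are less than one. So $G^{-1}$ has nonnegative entries, and (a) follows from $(G\mathbf 1)_j=N\theta'_{\mu/2}(\lambda_j)$.

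For the other parts we prove that, for real $y$,
\begin{equation}\label{hardy}
\sum_jn_jy_j^2\le C\,y\cdot Gy .
\end{equation}
If $|\lambda_j|>R+1$, let $B_j$ index the roots at distance between $R$ and $R+1$ from $\lambda_j$, in the direction of the origin. For large $R$, Lemma 3 gives $|B_j|\ge\kappa n_je^{2\nu R}$, with $\kappa$ independent of $R$. Thus
\[
n_jy_j^2\le Ce^{-2\nu R}\sum_{k\in B_j}[(y_j-y_k)^2+y_k^2].
\]
Each $k$ belongs to at most $Cn_k$ of the sets $B_j$. Sum over $j$, and fix $R$ so large that the terms $y_k^2$ contribute at most half of the left side of Eq.~(\ref{hardy}). The differences are controlled by the second term of Eq.~(\ref{G}). The indices with $|\lambda_j|\le R+1$ are controlled by its first term. This proves Eq.~(\ref{hardy}).

Each unit interval contributes $O(1)$ to $\sum_j1/n_j$, so this sum is $O(\ell^2)$. In case (b), Eq.~(\ref{hardy}) and the Schwarz inequality then give $\sum_jn_j|y_j|^2\le C\ell^2$, as required.

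Equation (\ref{hardy}) also bounds the spectral radius of $P$ by $1-\kappa$. The matrix $P$ is symmetric with respect to the weights $Z'(\lambda_j)$, which lie between $\kappa$ and $CN$. Therefore $\|P^m\mathbf 1\|_\infty\le\min\{1,CN(1-\kappa)^m\}$. Summing over $m$ proves (c).
\end{proof}

A dot will denote $d/d\mu$ at fixed $u$ and $N$.

\begin{lemma}
We have $\dot\lambda_j=\lambda_j/\mu+O(\ell)$. Uniformly on compact subsets of $0<\mathrm{Re}\,u<\mu/2$,
\[
y_j^+=\frac{Y(\lambda_j)}N+O(N^{-2}),\qquad \dot y_j^+=O(\ell/N),\qquad Y(\lambda)=-\frac{\cosh2\nu\lambda}{\sinh2\nu(\lambda+iu)} .
\]
\end{lemma}

\begin{proof}
Rewrite Eq.~(\ref{rho}) for $Z$ in the variable $x=\lambda/\mu$. At fixed $x_j$, only the kernel $\mu\theta'_\zeta(\mu x)$ depends on $\mu$, and its derivative is integrable. By Lemma 3 the components of $G(\dot\lambda-\lambda/\mu)$ are therefore bounded. Lemma 5(b) gives the first claim.

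Next, $s^+(\lambda)=i\theta'_{\mu/2}(\lambda+iu-i\mu/2)$ and $\rho(\lambda)Y(\lambda)=i\rho(\lambda+iu-i\mu/2)$. The first identity in Eq.~(\ref{rho}) continues analytically to $|\mathrm{Im}\,\lambda|<\mu/2$. It yields
\[
\theta'_{\mu/2}(\lambda)Y(\lambda)+\int H(\lambda,\lambda')\rho(\lambda')\,d\lambda'=s^+(\lambda),\qquad H=\theta'_\zeta(\lambda-\lambda')[Y(\lambda)-Y(\lambda')].
\]
As $\lambda\to\pm\infty$ we have
\begin{equation}\label{Ylim}
Y(\lambda)=\mp e^{\mp2i\nu u}+O(e^{-4\nu|\lambda|}),\qquad Y'(\lambda)=O(e^{-4\nu|\lambda|}).
\end{equation}
For $\lambda>0$ consider separately $\lambda'<0$, $0<\lambda'<\lambda$ and $\lambda'>\lambda$, and argue likewise for $\lambda<0$. Since $1/2<\nu<1$, this gives
\begin{equation}\label{H}
|H|+|\partial_{\lambda'}H|\le Ce^{-2|\lambda|}e^{-(4\nu-2)|\lambda'|}.
\end{equation}
Applying $G$ to the vector with components $Y(\lambda_j)$ leaves the residual
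\[
(GY)_j-Ns_j^+=-\int\partial_{\lambda'}H(\lambda_j,\lambda')F(\lambda')\,d\lambda'=O(e^{-2|\lambda_j|}).
\]
Lemma 5(a) proves the estimate for $y^+$.

For the derivative, use $G\dot y^+=\dot s^+-\dot Gy^+$. Differentiating $s^+$, $\theta'_{\mu/2}$ or $\theta'_\zeta$ preserves the exponential bound, at the cost of a factor $C(\ell+|\lambda_j|)$ or $C(\ell+|\lambda_j|+|\lambda_k|)$. Insert the estimate for $y^+$ in Eq.~(\ref{G}) and use Eq.~(\ref{H}). This gives
\[
|(G\dot y^+)_j|\le C(\ell+|\lambda_j|)e^{-2|\lambda_j|}+C\ell^2N^{-2}n_j .
\]
Separating the cases $|\lambda_j|\le\ell$ and $|\lambda_j|>\ell$, we also have
\[
|\lambda_j|e^{-2|\lambda_j|}\le\ell e^{-2|\lambda_j|}+Ce^{-(1-\nu)\ell}\,n_j/N .
\]
Lemma 5(a) and (c) now give $\dot y_j^+=O(\ell/N)$.
\end{proof}

\section{Measurement of discontinuity}

Scale all couplings by $\tau=T_c/T$. The dimensionless internal energy and specific heat are $\partial_\tau f$ and $-\tau^2\partial_\tau^2f$. As in Ref.~\cite{liaw}, let $\Delta_\epsilon$ and $\Delta_c$ be their limits from above $T_c$ minus their limits from below. Primes on $p,\mu,v$ will denote $\tau$ derivatives at $\tau=1$, and the $K_i$ take their critical values. Lemma 1 and Eq.~(\ref{split}) give
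\begin{equation}\label{gaps}
\Delta_\epsilon=\frac{2p'g}N,\qquad \Delta_c=-\frac2N\left[p''g+2p'(\mu'\dot g+v'\partial_ug)\right],
\end{equation}
evaluated at $u=v$. Differentiating Eq.~(\ref{inv}), we find
\begin{align}
p'&=\frac{1+e^{-4K_4}}8\cosh^2(K_1-K_2)\big[2K_4+(K_1+K_2)\coth(K_1+K_2)-(K_1-K_2)\tanh(K_1-K_2)\big],\label{pprime}\\
\mu'&=\frac{2(K_4-2p'\tanh2K_4)}{\cosh2K_4}.\label{muprime}
\end{align}
Since $p'>0$ and $g(v)>0$, the transition of $f$ is of first order for every $N$. Theorem 1 and Eq.~(\ref{gaps}) determine both gaps exactly.

For $K_4=0$, Theorem 1 reduces to $g=4\cos2u$, and
\[
\Delta_\epsilon=2(K_1\tanh2K_2+K_2\tanh2K_1)/L .
\]
This agrees with the triangular-lattice result of Ref.~\cite{liaw} when the coupling along the circumference vanishes. For positive $K_4$ the dependence on size is different.

\begin{theorem}
Fix a critical point with $K_1,K_2,K_4>0$. Let $\mu$ and $v$ be given by Eq.~(\ref{crit}), and let $\nu=\pi/2\mu$. As $N\to\infty$ through even values,
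\begin{align}
\Delta_\epsilon&=2p'\,\mathcal A(\nu)\cos(2\nu v)\,N^{1/\nu-2}\,[1+o(1)],\label{main1}\\
\frac{\Delta_c}{\Delta_\epsilon}&=-\frac{4\mu'}\pi\ln N+O\big((\ln N)^{3/4}\big),\label{main2}
\end{align}
where $p'$ and $\mu'$ are given by Eqs.~(\ref{pprime}) and (\ref{muprime}), and
\begin{equation}
\mathcal A(\nu)=4\pi\,\frac{\Gamma(1-\frac1{2\nu})}{\Gamma(\frac1{2\nu})}\left[\frac{\Gamma(\nu)}{\sqrt\pi\,\Gamma(\nu-\frac12)}\right]^{1/\nu}.
\end{equation}
\end{theorem}

\begin{proof}
We first take $0<\mathrm{Re}\,u<\mu/2$. Lemma 6, Eq.~(\ref{Ylim}) and the symmetry of the roots turn Eq.~(\ref{gpm}) into
\[
g_+=\frac{4\sin2\zeta}N\cos(2\nu u)\sum_je^{2\lambda_j}+O(1).
\]
Insert Eq.~(\ref{edge}), with $\beta=1-1/2\nu$. The reflection and duplication formulas give
\[
\sin(2\pi\beta)\,\Gamma(2\beta)\Gamma(\tfrac12-\beta)=\frac{4^\beta\pi^{3/2}}{\Gamma(1-\beta)},\qquad
\frac\beta{2I}=\frac{\Gamma(\nu)}{\sqrt\pi\,\Gamma(\nu-\frac12)} .
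\]
Hence $N^{1-1/\nu}g_+\to\mathcal A(\nu)\cos2\nu u$.

Now differentiate Eq.~(\ref{gpm}) with respect to $\mu$. For the $k$th root from either end,
\[
2|\lambda_j|/\mu=(2/\pi)\ln N+O(|\ln e_k|),
\]
and $\sum_k|\ln e_k|/e_k=O(1)$ by Lemma 4. Using Lemma 6 again, we obtain
\[
\dot g_+=\frac2\pi\,g_+\ln N+O(\ell N^{1/\nu-1}).
\]

It remains to pass from $g_+$ to $g$, including at the isotropic point $v=0$. The symmetry of the roots makes $g$ even in $u$. For $0<x=\mathrm{Re}\,u<\mu/2$, the identity $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$ gives $|Q(u+\zeta)|\ge|Q(u-\zeta)|$. On bounded sets it follows that
\begin{equation}\label{Abound}
|A(u)|\ge|a/b|^N\ge e^{\kappa Nx}.
\end{equation}
So $\Lambda$ has no zero there. On the imaginary axis, $Z$ is increasing and $|Z|<\pi(M+1)$. The only zeros of $1+A$ on that axis are thus the $i\lambda_j$, which are simple and cancel against $Q$. Therefore $g$ and $\dot g$ are analytic in $|\mathrm{Re}\,u|<\mu/2$.

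Fix a circle centered at $v$ inside this strip, and let $\delta(u)$ be the distance from $\mathrm{Re}\,u$ to $\{0,\pm\zeta\}$. By evenness it is enough to estimate for $\mathrm{Re}\,u>0$. Lemma 5(a) gives $\|y^\pm\|_\infty\le C\delta^{-C}/N$. Since $\dot\lambda_j=O(\ell^2)$, Lemma 5(a) and (c) give $\|\dot y^\pm\|_\infty\le C\delta^{-C}\ell^4/N$. Also $|\dot A/A|\le CN\ell^2/\delta$, while Eq.~(\ref{Abound}) implies
\[
\frac1{|1+A|}\le\frac C\delta,\qquad \frac{|A|}{|1+A|^2}\le\frac C{(N\delta)^2}.
\]

Consider the analytic functions
\[
\mathcal E_1=N^{1-1/\nu}g-\mathcal A\cos2\nu u,\qquad \mathcal E_2=N^{1-1/\nu}\Big(\dot g-\frac2\pi\,g\ln N\Big).
\]
By Eq.~(\ref{exact}) and the bounds just given, $|\mathcal E_1|\le C\delta^{-C}$ and $|\mathcal E_2|\le C\delta^{-C}\ell^4$ on the circle. On the part where $\delta\ge\delta_0>0$, the difference $g-g_+$ and its $\mu$ derivative are exponentially small for $\mathrm{Re}\,u>0$. On that part, therefore, $\mathcal E_1\to0$ and $\mathcal E_2=O(\ell)$ uniformly.

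The function $\ln\delta$ is integrable on the circle, and $\ln|\mathcal E_i(v)|$ is at most the circular mean of $\ln|\mathcal E_i|$. Hence $\mathcal E_1(v)\to0$. Choose $\delta_0$ so that $\delta<\delta_0$ on at most one sixth of the circle. Then
\[
\mathcal E_2(v)=O(\ell^{5/6+4/6})=O\big((\ln N)^{3/4}\big).
\]
The same inequality with the Poisson kernel bounds $\mathcal E_1$ on a smaller disc, so $\partial_ug(v)=O(N^{1/\nu-1})$. Since $\cos2\nu v>0$, substitution in Eq.~(\ref{gaps}) completes the proof.
\end{proof}

For example, $e^{2K_4}=\sqrt3$ gives $\nu=3/4$, and the energy gap decays as $N^{-2/3}$. The value $\mathcal A(1)=4$ joins Eq.~(\ref{main1}) continuously to the Ising result.

The logarithm in Eq.~(\ref{main2}) arises because a change of temperature also changes $\mu$, and with it the exponent. Its coefficient vanishes at $K_4=0$. For $K_1=K_2$, Eq.~(\ref{muprime}) shows that $\mu'$ is negative for small $K_4>0$ and positive for large $K_4$. For wide cylinders the specific-heat gap is therefore positive at weak four-spin coupling and negative at strong coupling.

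\section{Summary}

The kink of the antiperiodic Ising formula is a crossing of two analytic levels. In Baxter's model this crossing stays exactly at the bulk critical point for every even circumference, and its gaps follow from the six-vertex Bethe roots and one linear system. For every $K_4>0$ the inverse-width law for the energy gap is replaced by $N^{1/\nu-2}$, with the amplitude of Eq.~(\ref{main1}). The specific-heat gap is of order $N^{1/\nu-2}\ln N$ whenever $\mu'\ne0$.

The proofs cover the square lattice with arbitrary ferromagnetic couplings. They do not cover $K_4<0$, where the extreme roots no longer dominate Eq.~(\ref{gpm}), or interacting versions of the general triangular and hexagonal lattices.

\end{document}
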